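\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Matrix scaling and graph densities in locally dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kohayakawa, Nagle, R\"odl, and Schacht conjectured that a locally dense graph has asymptotically at least as many copies of any fixed graph as a random graph of the corresponding density. Lee proved this for unicyclic graphs, for cycles with a chord, and for tree-like gluings of odd cycles or of complete multipartite graphs.

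We give one short, self-contained proof for all four families. The new step is to rescale the adjacency matrix so that it has prescribed row sums. The rest is repeated use of Jensen's inequality.
\end{abstract}

\section{Introduction}

For graphs $H$ and $G$, let $t_H(G)$ be the proportion of maps $V(H)\to V(G)$ that are homomorphisms, i.e., send every edge to an edge. If all large vertex sets in $G$ have edge density close to $d$, then $t_H(G)$ is close to $d^{|E(H)|}$~\cite{CGW,Tho}. The following conjecture predicts that a lower bound in the hypothesis is enough for a lower bound in the conclusion. Call $G$ \emph{$(\rho,d)$-dense} if each set $U$ of at least $\rho|V(G)|$ vertices spans at least $d|U|^2/2$ edges.

\begin{conjecture}[\cite{KNRS}]\label{conj}
For every graph $H$ and all $d,\eta\in(0,1)$, there is $\rho>0$ such that all sufficiently large $(\rho,d)$-dense graphs $G$ satisfy $t_H(G)\geq(1-\eta)d^{|E(H)|}$.
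\end{conjecture}

The first known cases were complete multipartite graphs~\cite{KNRS}, bipartite graphs that satisfy Sidorenko's inequality~\cite{Sid}, and odd cycles, which are due to Reiher~\cite{Rei}. Lee~\cite{Lee} then proved the two theorems below. A graph is \emph{unicyclic} if it has exactly one cycle. Informally, it is \emph{$J$-decomposable} if it is assembled from copies of $J$ glued symmetrically along a tree (see Definition~\ref{def:dec}). We write $K(r_1,\dots,r_\ell)$ for the complete multipartite graph with parts of sizes $r_1,\dots,r_\ell$.

\begin{theorem}[{\cite[Theorem 1.3]{Lee}}]\label{thm:chord}
Every unicyclic graph and every cycle with one chord satisfies Conjecture~\ref{conj}.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{Lee}}]\label{thm:tree}
If $J$ is a cycle or $J=K(r_1,\dots,r_\ell)$, then every $J$-decomposable graph satisfies Conjecture~\ref{conj}.
\end{theorem}

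Lee derives the even cycle case of Theorem~\ref{thm:tree} from the work on weakly norming graphs in~\cite{CL}. For odd cycles and complete multipartite graphs, he combines an entropy inequality with comparisons between subgraph densities. His proof of Theorem~\ref{thm:chord} has five cases, according to the parities of the cycles involved. It uses H\"older's inequality, the Sidorenko property of several families, and the smoothness theorems of Li and Szegedy~\cite{LS}.

Later, Brada\v{c}, Sudakov, and Wigderson~\cite{BSW} recast the conjecture in terms of graphons, found new gluing operations, and generalised Theorem~\ref{thm:chord} for nearly regular host graphs. H.~Lee~\cite{HLee} settled the case of cographs. The closest work to ours is the recent paper of R.~Li~\cite{Li}, which extends Theorem~\ref{thm:chord} to graphs whose blocks are cycles or cliques and to generalised theta graphs, and extends the clique case of Theorem~\ref{thm:tree}. It works with graphons, starts from the known cases of cycles and cliques, and develops two strengthenings of the conjecture by means of H\"older's inequality and negative moments. We know of no proof of the whole of Theorem~\ref{thm:tree} other than the original one.

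\medskip

Our aim is to prove both theorems from first principles. Local denseness gives a lower bound on a weighted edge count only if both ends of the edge carry the \emph{same} weight $f$. In~\cite{Lee,Li} this symmetry is obtained by averaging, and the resulting fractional powers must then be controlled. We instead prescribe the distribution that the two ends should have and solve for $f$. This is a matrix scaling problem, and local denseness gives exactly the bound on its solution that an entropy argument needs (Lemma~\ref{lem:scale}).

Two applications of this lemma produce an explicit random copy of a cycle. That one construction settles unicyclic graphs, cycles with a chord, and $C_k$-decomposable graphs for every $k$. A short extremal argument handles complete multipartite graphs. No graph limits, smoothness theorems, path-counting inequalities, or known cases of either Conjecture~\ref{conj} or Sidorenko's inequality are needed.

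\section{Preliminaries}

We write $|F|$ and $e(F)$ for the numbers of vertices and edges of a graph $F$.

\begin{definition}[\cite{CL,Lee}]\label{def:dec}
A graph $F$ is \emph{$J$-decomposable} if there is a tree $\TT$ whose nodes, called \emph{bags}, are subsets of $V(F)$ such that
\begin{enumerate}
\item every vertex and every edge of $F$ lies in a bag, and the bags containing any given vertex form a subtree of $\TT$;
\item every bag induces a copy of $J$, and for adjacent bags $X$ and $Y$ some isomorphism from $F[X]$ to $F[Y]$ is the identity on $X\cap Y$.
\end{enumerate}
\end{definition}

For the rest of the paper, fix $H$ and $d,\eta\in(0,1)$, and put
\[
h:=\max\{|H|,3\},\qquad \eps:=\eta d^{e(H)},\qquad \rho:=(1-d)\eps^{h+1}.
\]
Let $G$ be a $(\rho,d)$-dense graph on a set $V$ of $n$ vertices, with edge indicator $g$. The symbol $\EE$ always denotes an average over independent uniform elements of $V$; a subscript lists the averaged variables when others stay fixed. Define
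\[
W(x,y):=\frac{\max\{g(x,y),\eps\}}{d},\qquad
W_F:=\prod_{uv\in E(F)}W(x_u,x_v),\qquad t(F):=\EE W_F,
\]
and write $(Wf)(x):=\EE_y[W(x,y)f(y)]$. The function $d^{e(H)}W_H$ equals $1$ on homomorphisms and is at most $\eps$ elsewhere, so $t_H(G)\geq d^{e(H)}t(H)-\eps$. By the choice of $\eps$, \emph{it suffices to prove that $t(H)\geq1$}.

The \emph{spread} of a positive function $f$ on $V$ is $\max f/\min f$. The spread of a product or quotient is at most the product of the spreads, and the spread of a positive linear combination is at most the largest spread of a term. Thus $W(x,\cdot)$ and $Wf$ have spread at most $1/\eps$. The first lemma is a variant of Reiher's lemma~\cite[Lemma~2.1]{Rei}.

\begin{lemma}\label{lem:reiher}
If $f\colon V\to(0,\infty)$ has spread at most $\eps^{-h}$, then $\EE[f\cdot Wf]\geq(\EE f)^2$.
\end{lemma}
\begin{proof}
We may assume that $\max f=1$, so that $\EE f\geq\eps^h$. Every $U\subseteq V$, large or small, satisfies $2e(G[U])\geq d|U|^2-\rho^2n^2$. Choose $U$ by including each $x$ independently with probability $f(x)$. Taking expectations and using convexity gives $\EE[f(x)g(x,y)f(y)]\geq d(\EE f)^2-\rho^2$. As $dW=\eps+(1-\eps)g$,
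\[
d\,\EE[f\cdot Wf]\geq d(\EE f)^2+\eps(1-d)(\EE f)^2-\rho^2\geq d(\EE f)^2.\qedhere
\]
\end{proof}

We use Jensen's inequality mostly in the following form. If $a$ and $q$ are positive and $\EE q=1$, then
\begin{equation}\label{eq:jensen}
\EE[q\log(a/q)]\leq\log\EE a .
\end{equation}
The next lemma is the key step. The existence of $f$ is the symmetric form of Sinkhorn's scaling theorem~\cite{Sin,MO}, whose standard variational proof we include. We have not seen it combined with local denseness before.

\begin{lemma}\label{lem:scale}
Let $\mu\colon V\to(0,\infty)$ have mean $1$ and spread at most $\eps^{-2}$. Then there is a positive function $f$ such that $f\cdot Wf=\mu$ and $\EE[\mu\log(\mu/f)]\geq0$.
\end{lemma}
\begin{proof}
For positive $f$, let $\Psi(f):=\frac12\EE[f\cdot Wf]-\EE[\mu\log f]$. Keeping only the diagonal of $W$ shows that $\Psi(f)\geq\EE[\frac{\eps}{2n}f^2-\mu\log f]$, which tends to infinity as any value of $f$ tends to $0$ or $\infty$. So $\Psi$ has a minimiser $f$, and setting the partial derivatives to zero gives $Wf=\mu/f$.

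Now $f=\mu/Wf$ has spread at most $\eps^{-3}$, so Lemma~\ref{lem:reiher} gives $(\EE f)^2\leq\EE[f\cdot Wf]=\EE\mu=1$. By~\eqref{eq:jensen}, $\EE[\mu\log(f/\mu)]\leq\log\EE f\leq0$.
\end{proof}

A \emph{law} on a graph $F$ is a positive function $q$ on $V^{V(F)}$ with $\EE q=1$. We think of it as the density of a random map $V(F)\to V$. For $S\subseteq V(F)$, the \emph{marginal} $q_S$ is the law on $F[S]$ obtained by averaging out the variables outside $S$. The \emph{gain} of $q$ is
\[
\Phi(q):=\EE[q\log(W_F/q)].
\]
By~\eqref{eq:jensen},
\begin{equation}\label{eq:gain}
\Phi(q)\leq\log t(F),
\end{equation}
and equality holds for $q=W_F/t(F)$. Our task is therefore to find a law on $H$ with non-negative gain. Call $q$ \emph{dominant} if $\Phi(q)\geq\Phi(q_S)$ for all $S\subseteq V(F)$. Taking $S=\emptyset$ shows that a dominant law has non-negative gain.

Laws are combined by the usual conditionally independent coupling. The next two lemmas are a form of the entropy method of~\cite{CKLL,CL,KR,Lee,Sze}.

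\begin{lemma}\label{lem:glue}
Suppose that $V(F)=A\cup B$ and that every edge of $F$ lies in $A$ or in $B$. Let $p$ and $q$ be laws on $F[A]$ and $F[B]$ with the same marginal on $S=A\cap B$. Then $r:=pq/q_S$ is a law on $F$ with $r_A=p$, $r_B=q$, and
\[
\Phi(r)=\Phi(p)+\Phi(q)-\Phi(q_S).
\]
In particular, $\Phi(r)\geq\Phi(p)$ if $q$ is dominant.
\end{lemma}
\begin{proof}
Averaging over the variables in $B\setminus S$ turns $q/q_S$ into $1$. Hence $r_A=p$ and, symmetrically, $r_B=q$. Since $W_F=W_{F[A]}W_{F[B]}/W_{F[S]}$,
\[
\log\frac{W_F}{r}=\log\frac{W_{F[A]}}{p}+\log\frac{W_{F[B]}}{q}-\log\frac{W_{F[S]}}{q_S}.
\]
Multiply by $r$ and average.
\end{proof}

We say that $r$ is obtained by \emph{gluing} $q$ to $p$.

\begin{lemma}\label{lem:tree}
If $J$ has a dominant law, then $t(F)\geq1$ for every $J$-decomposable graph $F$.
\end{lemma}
\begin{proof}
We show by induction on the number of bags that $F$ has a law of non-negative gain whose marginal on each bag is dominant. For one bag, this is the hypothesis. Otherwise, let $B$ be a leaf of $\TT$, let $Y$ be its neighbour, and let $A$ be the union of the bags other than $B$. Then $A\cap B=Y\cap B$, and the other bags decompose $F[A]$. Let $p$ be the law on $F[A]$ given by induction. Transport $p_Y$ to $F[B]$ by an isomorphism that is the identity on $Y\cap B$. The result is a dominant law that agrees with $p$ on $A\cap B$, and gluing it to $p$ completes the induction.
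\end{proof}

\section{Cycles with trees or a chord attached}

Apply Lemma~\ref{lem:scale} with $\mu=1$, call the resulting function $w$, and put
\[
\pi(x,y):=w(x)W(x,y)w(y),\qquad c:=-2\,\EE\log w\geq0 .
\]
Then $\pi$ is symmetric and $\EE_y\pi(x,y)=1$ for all $x$. Since $w=1/Ww$, each $\pi(x,\cdot)$ has spread at most $\eps^{-2}$.

Call a law \emph{balanced} if its marginal on every vertex is the constant $1$. For a forest $F$, let $\pi_F:=\prod_{uv\in E(F)}\pi(x_u,x_v)$. Averaging out leaves one at a time shows that $\pi_F$ is a balanced law whose marginal on each subtree $T$ is $\pi_T$. It has the largest gain among balanced laws.

\begin{lemma}\label{lem:forest}
Every balanced law $q$ on a forest $F$ satisfies $\Phi(q)\leq c\cdot e(F)$, with equality for $q=\pi_F$.
\end{lemma}
\begin{proof}
We have $\log W(x,y)=\log\pi(x,y)-\log w(x)-\log w(y)$. As $q$ is balanced, this gives $\Phi(q)=c\cdot e(F)+\EE[q\log(\pi_F/q)]$. The last term is at most $0$ by~\eqref{eq:jensen}, and it vanishes for $q=\pi_F$.
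\end{proof}

In particular, $\pi$ is a dominant law on an edge. We now build a dominant law on a cycle. As in Reiher's proof~\cite{Rei}, an odd cycle is viewed as two paths from a common vertex whose other ends are adjacent. Scaling lets us add that last edge without changing the law of either path.

\begin{lemma}\label{lem:cycle}
Let $C$ be the cycle on $\mathbb{Z}_k$, where $k\geq3$. Put $m=\lfloor k/2\rfloor$, $A=\{0,1,\dots,m\}$, and $B=\{0,-1,\dots,-m\}$. Then $C$ has a balanced dominant law $q$ with $q_A=\pi_{C[A]}$ and $q_B=\pi_{C[B]}$.
\end{lemma}
\begin{proof}
Let $p=\pi_{C[A]}$ and $p'=\pi_{C[B]}$, each of which has gain $mc$. It is enough to find a law $q$ with these marginals and $\Phi(q)\geq2mc$. Indeed, such a $q$ is balanced because $A\cup B=\mathbb{Z}_k$. Moreover, each proper subset $S$ of $\mathbb{Z}_k$ induces a forest with at most $k-2\leq 2m$ edges, so $\Phi(q_S)\leq2mc$ by Lemma~\ref{lem:forest}.

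If $k=2m$, then $p$ and $p'$ agree on $S=A\cap B=\{0,m\}$. This set spans no edge, so $\Phi(p_S)\leq0$ by~\eqref{eq:gain}. Gluing $p'$ to $p$ gives gain at least $2mc$.

If $k=2m+1$, write $z=x_0$, $y=x_m$, and $y'=x_{-m}$. Let $\mu_z(y)$ be the marginal of $p$ on $\{0,m\}$, so that $\mu_z(y')$ is the marginal of $p'$ on $\{0,-m\}$. Each $\mu_z$ has mean $1$. It is a convex combination of the functions $\pi(x,\cdot)$, so its spread is at most $\eps^{-2}$. Let $f_z$ be given by Lemma~\ref{lem:scale} for $\mu_z$, and define
\[
q:=\frac{p}{\mu_z(y)}\cdot f_z(y)W(y,y')f_z(y')\cdot\frac{p'}{\mu_z(y')}.
\]
Averaging over the inner vertices of the path $C[B]$ turns the last fraction into $1$. Averaging next over $y'$ turns $f_z(y)W(y,y')f_z(y')$ into $\mu_z(y)$. Hence $q_A=p$ and, symmetrically, $q_B=p'$. Finally, the factor $W(y,y')$ cancels in
\[
\frac{W_C}{q}=\frac{W_{C[A]}}{p}\cdot\frac{W_{C[B]}}{p'}\cdot\frac{\mu_z(y)}{f_z(y)}\cdot\frac{\mu_z(y')}{f_z(y')},
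\]
and therefore
\[
\Phi(q)=2mc+2\,\EE_z\EE_y\Big[\mu_z(y)\log\frac{\mu_z(y)}{f_z(y)}\Big]\geq2mc.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chord}]
A cycle with a chord consists of two induced cycles that meet in the chord. Label each so that the chord is $\{0,1\}$. The two laws from Lemma~\ref{lem:cycle} both have marginal $\pi$ on the chord, and gluing them gives a law on $H$ of non-negative gain.

If $H$ is unicyclic, start from the law on its cycle given by Lemma~\ref{lem:cycle}. The remaining vertices can be added one at a time so that each has at most one neighbour among the vertices already present. Glue on $\pi$ if there is such a neighbour, and the constant law $1$ on the new vertex if there is none. At every step the law stays balanced and its gain does not decrease.

In both cases, \eqref{eq:gain} gives $t(H)\geq1$.
\end{proof}

\section{Counting decomposable graphs}

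It remains to find a dominant law on a complete multipartite graph. The two inequalities used below, convexity in the size of a part and the count of stars in a common neighbourhood, come from~\cite[Section~4]{Lee}. Choosing an extremal subgraph means that each is needed only once.

\begin{lemma}\label{lem:multi}
Every complete multipartite graph $J$ with $1\leq|J|\leq h$ has a dominant law.
\end{lemma}
\begin{proof}
Take $q=W_J/t(J)$. By~\eqref{eq:gain}, it suffices to show that $t(J[S])$ is maximised by $S=V(J)$. Among all maximisers, let $S$ be a largest one. It is non-empty, since a single vertex and the empty set both give the value $1$.

Suppose that some $v\in V(J)$ is not in $S$. Choose a part $B$ of $J$ that meets $S$, taking the part containing $v$ if possible. Put $b=|B\cap S|\geq1$ and $R=S\setminus B$. For $z\in V^R$ and $j\geq0$, let
\[
f_z(x):=\prod_{u\in R}W(z_u,x),\qquad a_j:=\EE_z\big[W_{J[R]}(z)\,(\EE_xf_z(x))^j\big].
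\]
Thus $a_j$ is the value of $t$ on $J[R]$ joined to $j$ independent vertices. In particular, $a_b=t(J[S])$, and $a_{b-1}\leq a_b$ by maximality. Since $s^{b+1}\geq2s^b-s^{b-1}$ for $s>0$, we get
\[
a_{b+1}\geq2a_b-a_{b-1}\geq a_b .
\]

If $v\in B$, then $t(J[S\cup\{v\}])=a_{b+1}$. Otherwise $v$ is adjacent to all of $S$. In that case, Jensen's inequality with weight $f_z/\EE_x f_z$ and Lemma~\ref{lem:reiher}, which applies because $f_z$ has spread at most $\eps^{-h}$, give
\[
\EE_x\big[f_z\cdot(Wf_z)^b\big]\geq\frac{(\EE_x[f_z\cdot Wf_z])^b}{(\EE_x f_z)^{b-1}}\geq(\EE_x f_z)^{b+1}.
\]
Multiplying by $W_{J[R]}(z)$ and averaging over $z$ yields $t(J[S\cup\{v\}])\geq a_{b+1}$. Either way, $S\cup\{v\}$ is a larger maximiser, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $H$ be $J$-decomposable, so that $|J|\leq h$. By Lemma~\ref{lem:cycle} or Lemma~\ref{lem:multi}, $J$ has a dominant law. Hence $t(H)\geq1$ by Lemma~\ref{lem:tree}.
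\end{proof}

\section{Concluding remarks}

\textbf{The value of $\rho$.}
For all four families, the proof gives Conjecture~\ref{conj} with
\[
\rho=(1-d)\big(\eta d^{e(H)}\big)^{\max\{|H|,3\}+1}
\]
and no further condition on the size of $G$.

\medskip
\noindent\textbf{Other gluings of cycles.}
Lemma~\ref{lem:cycle} also recovers two results of Li~\cite{Li}. Since its laws are balanced, they can be glued at single vertices, which covers all graphs whose blocks are edges or cycles. For a generalised theta graph, i.e., a union of at least two internally disjoint paths with common ends, let $Q$ be a shortest one of these paths. Every other path forms an induced cycle with $Q$, and this cycle can be labelled so that $V(Q)\subseteq A$. The corresponding laws all have marginal $\pi_Q$ on $Q$, so they can be glued there.

\medskip
\noindent\textbf{The closing edge.}
The law in Lemma~\ref{lem:cycle} has marginal $\pi$ on every edge, with the possible exception of the edge $\{m,-m\}$ of an odd cycle. Gluing face by face therefore proves Conjecture~\ref{conj} for each $2$-connected outerplanar graph in which every odd inner face has an edge on the outer face. This includes the six-vertex graph asked about in~\cite{Lee}, which was settled earlier by Powierski and by Li (see~\cite{Li}). Our argument does not control the marginal on the closing edge, and so it does not reach all outerplanar graphs.

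\end{document}
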